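\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\{#1\}}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\pat}{\mathfrak{p}}

\title{Functional limit theorem for the finite type invariants\\ of confined random knots, and the probability of a knot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three models of a random knot of size $n$ in a fixed region of space: the Petaluma model, random grid diagrams, and uniform random polygons in a convex body. We prove that finite type invariants of order $m$, divided by $n^m$, converge jointly in distribution, with all moments, to elements of a finite Wiener chaos. The limit has a density whenever the order is exactly $m$. This settles a conjecture of Even-Zohar, Hass, Linial and Nowik. For knots that evolve in time the convergence holds at the process level. We also prove that every knot type has probability at most $\exp(-cn^{2/3}/\log^8 n)$. This gives the Frisch--Wasserman--Delbr\"uck conjecture for uniform and Gaussian polygons in confinement, and improves the polynomial bounds known in the other two models.
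\end{abstract}

\section{Introduction}

Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{Del} conjectured that a long closed polymer is almost certainly knotted. This has been proved for lattice polygons \cite{SW,Pip}, and for Gaussian and equilateral polygons in free space \cite{DPS,Diao}. These proofs find a knotted arc in a small ball that the rest of the curve avoids.

The situation changes when the curve is \emph{confined}, as DNA is in a viral capsid. If $n$ steps of macroscopic length lie in a fixed region, then every step is surrounded by other strands, and a projection has of order $n^2$ crossings. Standard models of this kind are the uniform random polygon \cite{Mil,Ars}, the random grid diagram, and the Petaluma model \cite{EHLN1}, which is based on the petal diagrams of \cite{Adams}. A survey is given in \cite{EZ}.

\medskip

Rigorous work on these models relies largely on finite type (Vassiliev) invariants. We recall the results closest to ours. For the Petaluma model, Even-Zohar, Hass, Linial and Nowik \cite{EHLN1} found the limit law of the linking number of a two-component link, and analyzed the moments of the knot invariants of orders two and three. They conjectured that $v/n^m$ converges in distribution for every invariant $v$ of order $m$; see also \cite{EZ}. Their moment formulas do not decide this even for the Casson invariant, which has order two. For uniform random polygons the mean of that invariant is studied in \cite{SP}.

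The same four authors proved in \cite{EHLN2} that any given knot type has probability $O(n^{-1/10})$ in the Petaluma model, and Witte \cite{Wit} adapted their argument to grid diagrams. For uniform random polygons there is numerical evidence \cite{Mil,Ars}, but we know of no proof that the probability of the unknot tends to zero.

\medskip

Theorem \ref{main} proves the limit conjecture for all finite type invariants, jointly, in all three models. It shows that $n^m$ is always the correct scale, and it covers knots whose vertices are redrawn over time. Theorem \ref{second} bounds the probability of every knot type by $\exp(-cn^{2/3}/\log^8n)$. Decay at an exponential rate or faster is expected, and we do not prove this.

The probabilistic scheme behind Theorem \ref{main} is taken from the work of Hazra, Kriukov and Mandjes \cite{HKM} on subgraph counts in dynamic Erd\H{o}s--R\'enyi graphs. One expands the statistic into local terms, sorts products of terms by the way they overlap, and lets the patterns of maximal order determine the limit. Tightness then follows from Lipschitz-type bounds on the probabilities of one and of two changes. Our limits are not Gaussian, so we identify them by an approximation argument familiar from degenerate $U$-statistics \cite{DM}, \cite[Chapter 11]{Jan}.

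What has to be added is the cancellation. An invariant of order $m$ involves up to $2m$ strands at a time, so its size could be $n^{2m}$. We write the knot as a word in a free group and use Goussarov's theory of detours \cite{Gou,BN2} to view the invariant as a polynomial of degree $2m$ on that group. A strand then either enters with mean zero or uses up two degrees. For Theorem \ref{second} we follow \cite{EHLN2} in introducing independent binary switches, but we control $n^{2/3-o(1)}$ invariants at once instead of one.

\medskip

\noindent{\it Notation ---} We write $\sprod{n}=\{1,\ldots,n\}$. Positive constants $c,C$ may change from line to line and never depend on $n$. The space $\mathbb{D}([0,T],\R^d)$ carries the Skorokhod $J_1$ topology. Knots are oriented and are considered up to isotopy.

\medskip

\noindent{\it Outline ---} Section \ref{s:model} defines the models, Section \ref{s:not} collects the topological tools, and Section \ref{s:main} states the results. Section \ref{s:proof} derives Theorem \ref{main} from three lemmas, which are proved in Sections \ref{s:mom}--\ref{s:tight}. Section \ref{s:second} proves Theorem \ref{second}. The remaining proofs are in Appendix \ref{s:app}.

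\section{Model}\label{s:model}

Each model builds a knot $K_n$ from independent variables $\xi_1,\ldots,\xi_n$ with a common law $\mu$. Indices are read modulo $n$.

\begin{itemize}
\item[(P)] \emph{Petaluma model.} Here $\xi_k=(a_k,b_k)$ is uniform on $(0,1)^2$. The knot meets the vertical axis at the heights $2,a_1,b_1,\ldots,a_n,b_n$, in this order. The arcs between successive visits, numbered $0,\ldots,2n$, lie in half-planes bounded by the axis, in the cyclic order $0,2,\ldots,2n,1,3,\ldots,2n-1$. This is the knot of a petal diagram with $2n+1$ petals. Moving the top strand to the bottom is an isotopy, so placing the first strand on top gives the same law as a uniform permutation of all heights.

\item[(G)] \emph{Grid model.} Again $\xi_k=(a_k,b_k)$ is uniform on $(0,1)^2$. Put $A(a)=(a,0,0)$ and $B(b)=(0,b,1)$. The knot is the closed polygon $A(a_1),B(b_1),\ldots,A(a_n),B(b_n)$. It is represented by the uniformly random grid diagram with corners $(a_k,b_k)$ and $(a_{k+1},b_k)$.

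\item[(U)] \emph{Uniform random polygon.} Here $\xi_k$ is uniform in a convex body $\Omega\subset\R^3$, which we place in the open upper half-space. The knot is the closed polygon $\xi_1,\ldots,\xi_n$.
\end{itemize}

In the dynamic version the $\xi_k(\cdot)$ are independent copies of a process $\xi(\cdot)$ on $[0,T]$, and $K_n(t)$ is built from their values at time $t$. The following condition is the analogue of the switching condition in \cite{HKM}.

\begin{ass}\label{ass}
The paths of $\xi(\cdot)$ are right-continuous step functions, and $\xi(t)$ has law $\mu$ for every $t$. Moreover, for $t_1\leqslant t_2\leqslant t_3$,
\[
\pk{\xi(t_1)\ne\xi(t_2)}\leqslant C(t_2-t_1),\qquad
\pk{\xi(t_1)\ne\xi(t_2),\ \xi(t_2)\ne\xi(t_3)}\leqslant C(t_3-t_1)^2.
\]
\end{ass}

\begin{example}
The assumption holds for constant paths, which give the static models. It also holds if $\xi$ is redrawn from $\mu$ at the points of a Poisson process. \hfill$\clubsuit$
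\end{example}

\section{Knot notations}\label{s:not}

The first two items below are standard; see \cite{BN1}. The others encode our knots as words.

\begin{itemize}
\item[$\circ$] A real knot invariant $v$ extends to knots with transverse double points: a double point stands for its positive resolution minus its negative resolution. The invariant has \emph{order at most $m$} if it vanishes when there are more than $m$ double points. Its value on a knot with $m$ double points then depends only on the \emph{chord diagram}, the pairing of $\sprod{2m}$ that records in which order the double points are visited. This function $w$ on chord diagrams is the \emph{weight system} of $v$, of degree $m$. Weight systems form a graded algebra, with the product induced by the product of invariants.

\item[$\circ$] A weight system is \emph{primitive} if it vanishes on every diagram obtained by placing two non-empty diagrams side by side. Let $\mathcal{P}_m$ be the space of primitive weight systems of degree $m$. Dasbach \cite{Das} proved that $\dim\mathcal P_m$ grows faster than $e^{c\sqrt m}$ for every $c<\pi\sqrt{2/3}$. In particular,
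\begin{equation}\label{dasbach}
\dim\mathcal{P}_m\geqslant e^{\sqrt m}\qquad\text{for all large }m.
\end{equation}

\item[$\circ$] For each model we fix points $o,o'$ and a one-parameter group $\varphi_\eta$ of rigid motions. In (P) we take $o=(1,0,0)$ and $o'=(0,0,2)$, and $\varphi_\eta$ rotates by $\eta$ about the vertical axis and lifts by $\eta$. In (G) and (U) we take $o=(0,0,-1)$ and $o'=(0,0,-2)$, and $\varphi_\eta$ translates by $(\eta,\eta,0)$.

To a pair $y=(\xi,\xi')$ we assign a polygonal loop $\ell(y)$ based at $o$. With $\xi=(a,b)$ and $\xi'=(a',b')$ in the first two models, its vertices are
\[
\text{(P)}\ \ o,\,(0,0,a),\,-o,\,(0,0,b),\,o;\qquad
\text{(G)}\ \ o,\,A(a),\,B(b),\,A(a'),\,o;\qquad
\text{(U)}\ \ o,\,\xi,\,\xi',\,o.
\]
There is an involution $y\mapsto\bar y$ that preserves $\mu\otimes\mu$ and reverses the loop:
\begin{equation}\label{invol}
\ell(\bar y)=\ell(y)^{-1}.
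\end{equation}
It exchanges $a$ with $b$ in (P), $a$ with $a'$ in (G), and $\xi$ with $\xi'$ in (U).

\item[$\circ$] Let $\Gamma$ be the union of the segment $oo'$ and finitely many such loops. Almost surely $\Gamma$ is an embedded graph and $\varphi_\eta(\Gamma)\cap\Gamma=\varnothing$ for all small $\eta>0$. Indeed, in (P) the two graphs lie in different planes through the axis and meet the axis at different heights. In (G) and (U) the direction of translation is parallel neither to an edge nor to the plane of two adjacent edges. Thus $(p,\eta)\mapsto\varphi_\eta(p)$ embeds $\Gamma\times[0,\eta_0]$ in $\R^3$ for small $\eta_0$, and we identify this product with its image.

Let $\gamma\colon[0,\eta_0]\to\Gamma$ be a closed walk at $o$ that does not use the edge $oo'$. Close the arc $\{(\gamma(\eta),\eta)\}$ by the three sides of $oo'\times[0,\eta_0]$ other than $\{o\}\times[0,\eta_0]$. The result is a knot. Reparametrizing $\gamma$ or decreasing $\eta_0$ is an isotopy. Deleting an edge traversed back and forth during $[\eta_1,\eta_2]$ is also an isotopy: it moves the knot across a disc in $\Gamma\times[\eta_1,\eta_2]$ that the rest of the knot does not meet. Hence we obtain a knot $K(g)$ for every $g$ in the free group $\pi=\pi_1(\Gamma,o)$, and it depends only on the edges that $g$ uses.

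With $Y_k=(\xi_k,\xi_{k+1})$ we have
\begin{equation}\label{word}
K_n=K\bigl(\ell(Y_1)\ell(Y_2)\cdots\ell(Y_n)\bigr).
\end{equation}
In (P), the arcs between visits to the axis lie in disjoint wedges, in the required cyclic order, and can be flattened there. In (G) and (U), the intermediate returns to $o$ cancel. What remains is the polygon with a thin finger reaching to $o'$, and this finger can be retracted.

\item[$\circ$] For $g,g'\in\pi$ let $\beta(g,g')=\lk(g,\varphi_\eta(g'))$ be the linking number, for small $\eta>0$. It is additive in each argument. Let $\aug$ be the augmentation ideal of the group ring $\R[\pi]$, that is, the span of the elements $g-1$. For an invariant $v$, let $V$ be the linear extension of $g\mapsto v(K(g))$ to $\R[\pi]$.
\end{itemize}

The next lemma expresses, in this language, Goussarov's comparison of detours with crossing changes \cite{Gou,BN2}. We include a proof in the appendix. Chords are always written $(i,j)$ with $i<j$.

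\begin{lem}\label{lem:poly}
Let $v$ have order at most $m$ and weight system $w$. Then $V$ vanishes on $\aug^{2m+1}$, and
\[
V\bigl((g_1-1)\cdots(g_{2m}-1)\bigr)=\sum_{D}w(D)\prod_{(i,j)\in D}\beta(g_i,g_j),
\]
where $D$ runs over the pairings of $\sprod{2m}$.
\end{lem}

\section{Main results}\label{s:main}

Let $(E,\nu)$ be the path space of $\xi(\cdot)$ with its law. Let $W$ be an isonormal Gaussian process on $L^2([0,1]\times E^2,\,{\rm d}u\otimes\nu^{\otimes2})$, and let $I_s$ denote its $s$-fold Wiener--It\^o integral, with $I_0(c)=c$. Define a bounded operator on $L^2(E^2)$ by
\[
(\Theta\phi)(z,z')=\phi(z,z')-\E\,\phi(z,\xi)+\E\,\phi(z',\xi).
\]
For $y,y'\in E^2$ put $\beta_t(y,y')=\beta\bigl(\ell(y(t)),\ell(y'(t))\bigr)$, and let $\lambda_t=(\Theta\otimes\Theta)\beta_t$.

\begin{theo}\label{main}
Consider any of the models {\rm (P)}, {\rm (G)}, {\rm (U)} under Assumption \ref{ass}. To each weight system $w$ of degree $m\geqslant2$ there corresponds a continuous process $X_w(\cdot)$, linear in $w$, with the following properties.
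\begin{itemize}
\item[\rm(i)] If $v_1,\ldots,v_d$ have orders at most $m_1,\ldots,m_d$ and weight systems $w_1,\ldots,w_d$, then
\[
\Bigl(\frac{v_1(K_n(\cdot))}{n^{m_1}},\ldots,\frac{v_d(K_n(\cdot))}{n^{m_d}}\Bigr)\to\bigl(X_{w_1}(\cdot),\ldots,X_{w_d}(\cdot)\bigr)
\]
in distribution in $\mathbb{D}([0,T],\R^d)$. All joint moments at finitely many times converge.
\item[\rm(ii)] $X_w(t)$ lies in the sum of the Wiener chaoses of orders $0,2,\ldots,2m$. Its component of order $2m$ is
\begin{equation}\label{top}
I_{2m}\Bigl(\mathbb{I}\{u_1<\cdots<u_{2m}\}\sum_Dw(D)\prod_{(i,j)\in D}\lambda_t(y_i,y_j)\Bigr),
\end{equation}
and it is non-zero whenever $w\neq0$.
\end{itemize}
\end{theo}

All components of $X_w(t)$ are given in \eqref{limit} below. For the static models we obtain the following.

\begin{korr}\label{korr}
If $v$ has order exactly $m\geqslant2$, then $v(K_n)/n^m$ converges in distribution to a law with a density, and $\operatorname{Var}v(K_n)\sim\sigma^2n^{2m}$ for some $\sigma>0$. If the weight systems of $v_1,\ldots,v_d$ are algebraically independent, then the joint limit law has a density on $\R^d$.
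\end{korr}

\begin{example}
The weight system of the Casson invariant is $1$ on $\{(1,3),(2,4)\}$ and $0$ on the other two pairings. So \eqref{top} is the fourfold integral of $\mathbb{I}\{u_1<\cdots<u_4\}\lambda_t(y_1,y_3)\lambda_t(y_2,y_4)$. In (P), two loops have linking number $\pm1$ if their pairs of heights interlace, and $0$ otherwise. Hence $\|\lambda_t\|_2^2=1/3$, and this component has variance $(1/3)^2/4!=1/216$. \hfill$\clubsuit$
\end{example}

Our second result concerns individual knot types.

\begin{theo}\label{second}
In each of the models {\rm (P)}, {\rm (G)}, {\rm (U)} there is $c>0$ such that, for all large $n$ and every knot $K$,
\[
\pk{K_n=K}\leqslant\exp\Bigl(-c\,\frac{n^{2/3}}{\log^8n}\Bigr).
\]
The same holds for the closed polygon whose vertices have joint density on $\Omega^n$ proportional to $\prod_{k}\psi(\xi_k,\xi_{k+1})$, for any fixed measurable $\psi$ bounded between two positive constants.
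\end{theo}

\begin{remark}
The choice $\psi(z,z')=\exp(-\|z-z'\|^2/2)$ gives the Gaussian polygon confined to $\Omega$. Taking for $K$ the unknot gives the Frisch--Wasserman--Delbr\"uck statement for all these models. Confined equilateral polygons are not covered. \hfill$\Diamond$
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We first write the invariant as a finite sum of pattern counts. Fix $v$ of order at most $m$. Every $g\in\pi$ decomposes as $g=1+\omega_1(g)+\omega_2(g)$, where
\[
\omega_1(g)=\tfrac12(g-g^{-1})\in\aug,\qquad\omega_2(g)=-\tfrac12(g-1)(g^{-1}-1)\in\aug^2.
\]
Insert this into \eqref{word}, and write $\ell_k(t)=\ell(Y_k(t))$. Lemma \ref{lem:poly} gives
\begin{equation}\label{expansion}
v(K_n(t))=\sum_{r\geqslant0}\ \sum_{\substack{\varepsilon\in\{1,2\}^r\\ \varepsilon_1+\cdots+\varepsilon_r\leqslant2m}}\ \sum_{1\leqslant k_1<\cdots<k_r\leqslant n}V\bigl(\omega_{\varepsilon_1}(\ell_{k_1}(t))\cdots\omega_{\varepsilon_r}(\ell_{k_r}(t))\bigr).
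\end{equation}
The summands are uniformly bounded. Indeed, each involves only polygons with boundedly many edges or, in (P), knots made of boundedly many arcs in half-planes, and there are finitely many such knots. The summands are measurable, being locally constant at generic values of the variables.

A \emph{pattern} $\pat$ consists of a sequence $\varepsilon$ as in \eqref{expansion} and a partition of $\sprod r$ into intervals, called \emph{clusters}. A \emph{placement} of $\pat$ is a tuple $k_1<\cdots<k_r$ such that $k_{j+1}=k_j+1$ exactly when $j$ and $j+1$ lie in the same cluster. Let $S_{n,\pat}(t)$ be the sum of the corresponding terms, so that
\[
v(K_n(t))=\sum_\pat S_{n,\pat}(t).
\]
A cluster is \emph{light} if it is a singleton $\{j\}$ with $\varepsilon_j=1$, and \emph{heavy} otherwise. If $\pat$ has $s$ light and $h$ heavy clusters, then
\[
\deg\pat:=h+s/2\leqslant(\varepsilon_1+\cdots+\varepsilon_r)/2\leqslant m.
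\]
We call $\pat$ \emph{optimal} if $\deg\pat=m$. By the first lemma, all other patterns are negligible.

\begin{lem}\label{lem:mom}
For every pattern $\pat$ and every even $z$, we have $\E\,S_{n,\pat}(t)^z\leqslant Cn^{z\deg\pat}$.
\end{lem}

A cluster placed at $k,\ldots,k'$ \emph{uses} the variables $\xi_k,\ldots,\xi_{k'+1}$. Different clusters use disjoint sets of variables, unless $k_1=1$ and $k_r=n$. Apart from that case, the summand is a fixed bounded function $f_{\pat,t}$ of $s+h$ independent arguments, one for each cluster. Let $\bar f_{\pat,t}$ be obtained from it by integrating out the heavy arguments. Likewise, attach a coordinate in $[0,1]$ to each cluster, and let $\rho_\pat$ be the function on $[0,1]^s$ obtained from $\mathbb{I}\{u_1<\cdots<u_{s+h}\}$ by integrating out the heavy coordinates.

\begin{lem}\label{lem:fdd}
Jointly for finitely many invariants, optimal patterns and times,
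\[
n^{-m}S_{n,\pat}(t)\to I_s\bigl(\rho_\pat\otimes\Theta^{\otimes s}\bar f_{\pat,t}\bigr)\qquad\text{in distribution}.
\]
\end{lem}

Accordingly, we define
\begin{equation}\label{limit}
X_w(t)=\sum_{\pat\text{ optimal}}I_{s(\pat)}\bigl(\rho_\pat\otimes\Theta^{\otimes s(\pat)}\bar f_{\pat,t}\bigr).
\end{equation}
An optimal pattern evaluates $V$ only on $\aug^{2m}$. By Lemma \ref{lem:poly}, the sum \eqref{limit} therefore depends only on $w$, and linearly so. The orders $s=2m-2h$ are even. Exactly one pattern has $s=2m$, and since $\omega_1(g)\equiv g-1$ modulo $\aug^2$, its contribution is \eqref{top}. The following proposition, proved in the appendix, completes part (ii).

\begin{prop}\label{prop:nondeg}
If $w\neq0$, then \eqref{top} is non-zero.
\end{prop}

The last lemma provides tightness. Write $X_n(t)=n^{-m}v(K_n(t))$.

\begin{lem}\label{lem:tight}
For $t_1\leqslant t_2\leqslant t_3$,
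\begin{align}
\E\,|X_n(t_2)-X_n(t_1)|^2&\leqslant C(t_2-t_1),\label{inc1}\\
\E\,|X_n(t_2)-X_n(t_1)|^2\,|X_n(t_3)-X_n(t_2)|^2&\leqslant C(t_3-t_1)^2.\label{inc2}
\end{align}
\end{lem}

Lemmas \ref{lem:mom} and \ref{lem:fdd} give joint convergence of the finite-dimensional distributions, and of all moments by uniform integrability. Hence \eqref{inc1} holds for $X_w$. All $L^p$ norms are equivalent on a finite sum of chaoses \cite[Theorem 5.10]{Jan}, so $\E|X_w(t_2)-X_w(t_1)|^4\leqslant C(t_2-t_1)^2$, and $X_w$ has a continuous version. Now \eqref{inc2} and \cite[Theorem 13.5]{Bil} show that each coordinate converges in $\mathbb{D}([0,T],\R)$. The limits are continuous, so the vector is tight in $\mathbb{D}([0,T],\R^d)$. This proves part (i). \hfill$\Box$

\medskip

\noindent{\it Proof of Corollary \ref{korr}.}
Convergence and the variance asymptotics follow from Theorem \ref{main}. Applying part (i) to $v$, $v'$ and $vv'$ shows that $X_{ww'}=X_wX_{w'}$ almost surely.

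A random vector with entries in a finite sum of chaoses has a density unless it almost surely satisfies a non-trivial polynomial equation \cite[Theorem 3.1]{NNP}. Suppose that $Q(X_{w_1},\ldots,X_{w_d})=0$ with $Q\neq0$. Give the $i$-th variable weight $m_i$, and let $Q^\star$ be the part of $Q$ of largest weight, say $m$. By algebraic independence, $Q^\star(w_1,\ldots,w_d)\ne0$. By part (ii), $Q(X_{w_1},\ldots,X_{w_d})$ then has a non-zero component of order $2m$, a contradiction. The algebra of weight systems is a polynomial algebra \cite{BN1}, so this applies in particular to a single non-zero $w$. \hfill$\Box$

\section{Proof of Lemma \ref{lem:mom}}\label{s:mom}

Consider placements of $z$ patterns $\pat_1,\ldots,\pat_z$. Their \emph{overlap graph} has the clusters of all $z$ placements as vertices. Two clusters are adjacent if they use a common variable. We call the tuple of placements \emph{relevant} if no light cluster is isolated.

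Suppose that a light cluster, placed at $k$, is isolated. Then only one of the $z$ summands depends on $(\xi_k,\xi_{k+1})$, and it does so linearly through $\omega_1(\ell_k(t))$. By \eqref{invol}, this summand changes sign under an involution that preserves the law of $Y_k(t)$. Its conditional mean given the paths of all other variables is therefore zero. Thus
\begin{equation}\label{zero}
\text{the product of the summands has mean zero unless the tuple is relevant.}
\end{equation}

Give weight $1$ to heavy clusters and weight $1/2$ to light ones. In a relevant tuple every component of the overlap graph has weight at least $1$, so there are at most $\sum_i\deg\pat_i$ components. Once the overlap graph and the position of one cluster in each component are chosen, $O(1)$ possibilities remain. Consequently,
\begin{equation}\label{count}
\#\{\text{relevant tuples}\}\leqslant Cn^{\deg\pat_1+\cdots+\deg\pat_z}.
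\end{equation}
The summands are bounded, so the lemma follows by expanding the $z$-th power. \hfill$\Box$

\section{Proof of Lemma \ref{lem:fdd}}\label{s:fdd}

Let $\pat$ be optimal. Fix $q\geqslant2$ and divide $\sprod n$ into $q$ intervals of length $n/q+O(1)$. Call a placement \emph{separated} if the variables of each cluster lie in a single interval, and different clusters lie in different intervals. We reduce to separated placements, then to product kernels, and finally pass to the limit.

\medskip

\noindent{\it -- Placements that are not separated.}
We bound the second moment of their sum by counting relevant pairs. Pairs whose overlap graph has fewer than $2m$ components number $O(n^{2m-1})$. A cluster that meets two intervals has $O(q)$ possible positions, so pairs containing such a cluster number $O(qn^{2m-1})$. This includes the case $k_1=1$, $k_r=n$.

In each remaining pair, every component is either one heavy cluster, or two light clusters from different placements. The first placement has two clusters in the same interval, and they belong to different components. So there are at most $Cn^{2m}/q$ such pairs. By \eqref{zero}, the non-separated placements contribute to $n^{-m}S_{n,\pat}(t)$ a term with second moment at most $C/q+o(1)$.

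\medskip

\noindent{\it -- Product kernels.}
Call a square-integrable function $f$ of the $s+h$ cluster arguments \emph{admissible} if it has mean zero in each light argument. The kernel $f_{\pat,t}$ is admissible by \eqref{invol}. Let $S_n^q(f)$ be the sum of $f$ over the separated placements. Statement \eqref{zero} holds for every admissible $f$, so \eqref{count} and the Cauchy--Schwarz inequality give
\[
\|n^{-m}S^q_n(f)\|_2\leqslant C\|f\|_2,
\]
uniformly in $n$ and $q$. Also $\|I_s(\rho_\pat\otimes\Theta^{\otimes s}\bar f)\|_2\leqslant C\|f\|_2$. Consider products $\phi_1\otimes\cdots\otimes\phi_{s+h}$ of bounded functions whose light factors have mean zero. Their linear combinations are dense among admissible kernels, so it suffices to treat such products. For them,
\[
S_n^q(f)=\sum_{1\leqslant i_1<\cdots<i_{s+h}\leqslant q}\ \prod_{j=1}^{s+h}U_{i_j}(\phi_j),
\]
where $U_i(\phi)$ is the sum of $\phi$ over all positions of its cluster within the $i$-th interval.

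\medskip

\noindent{\it -- The limit.}
For a heavy factor, $n^{-1}U_i(\phi)\to q^{-1}\E\phi$ in probability. For a light factor, telescoping gives
\[
U_i(\phi)=\sum_k(\Theta\phi)(Y_k)+O(1),
\]
with $k$ in the $i$-th interval. The terms are bounded, stationary, $1$-dependent martingale differences. By the central limit theorem for $1$-dependent sequences,
\[
n^{-1/2}U_i(\phi)\to W\bigl(\mathbb{I}_{((i-1)/q,\,i/q]}\otimes\Theta\phi\bigr),
\]
jointly in $i$ and in finitely many $\phi$. A product of such variables with distinct $i$ is the multiple integral of the tensor product. Hence $n^{-m}S_n^q(f)$ converges to $I_s(\rho^q_\pat\otimes\Theta^{\otimes s}\bar f)$. Here $\rho_\pat^q$ is defined like $\rho_\pat$, starting from $\mathbb I\{\lceil qu_1\rceil<\cdots<\lceil qu_{s+h}\rceil\}$.

As $q\to\infty$, we have $\rho^q_\pat\to\rho_\pat$ in $L^2$. All approximations were in $L^2$, and the convergence holds jointly for finitely many product kernels. The lemma now follows from \cite[Theorem 3.2]{Bil}. \hfill$\Box$

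\section{Proof of Lemma \ref{lem:tight}}\label{s:tight}

Expand the left-hand side of \eqref{inc2} by \eqref{expansion}. This gives $n^{-4m}$ times a sum over quadruples of placements. Each term is the mean of a product of four increments of summands, two over $[t_1,t_2]$ and two over $[t_2,t_3]$. The proof of \eqref{zero} applies to both ends of an increment. So only relevant quadruples contribute, and by \eqref{count} there are $O(n^{4m})$ of them.

The product is bounded and involves $O(1)$ variables. It vanishes unless, for some $k,l$ among their indices,
\[
\xi_k(t_1)\ne\xi_k(t_2)\qquad\text{and}\qquad\xi_l(t_2)\neq\xi_l(t_3).
\]
This event has probability at most $C(t_3-t_1)^2$. For $k\neq l$ this follows from independence and the first bound in Assumption \ref{ass}, and for $k=l$ it is the second bound. This proves \eqref{inc2}. The same argument with pairs of placements proves \eqref{inc1}. \hfill$\Box$

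\section{Proof of Theorem \ref{second}}\label{s:second}

We insert independent binary switches into the knot. Finite type invariants become polynomials in these switches, and their leading terms count chord patterns. We then select switches on which different invariants are led by different patterns.

\medskip

\noindent{\it -- Switches.}
Choose at least $cn$ indices $1<k<n$, called \emph{mobile}, such that the triples $(\xi_{k-1},\xi_k,\xi_{k+1})$ are disjoint. Condition on all variables outside these triples.

For the polygons with weight $\psi$ we reach the same situation as follows. Take $\lfloor n/4\rfloor-1$ such triples, no two adjacent, and condition on the other vertices. The triples are then independent, with densities at least a constant $c_0>0$ relative to the uniform law on $\Omega^3$. So each can be sampled by tossing a coin with success probability $c_0$ and using the uniform law upon success. Condition on the coins and on the unsuccessful triples, and call the middle indices of the successful triples mobile. There are at least $c_0n/5$ of them, except with probability $e^{-cn}$. From here on this case is the same as (U).

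Let $1/\delta$ be a large integer. Divide $(0,1)$ into intervals of length $\delta$, and divide $\Omega$ by a cubic grid of mesh $\delta$; call the pieces \emph{cells}. For mobile $k$ put $\xi_k^0=\xi_k$. Obtain $\xi_k^1$ by redrawing, uniformly within its cell, the coordinate $a_k$ in (P), the coordinate $b_k$ in (G), and the point $\xi_k$ in (U). Let $x_k$ be independent uniform bits. The knot $K_n^x$ built from the values $\xi_k^{x_k}$ has the same law as $K_n$.

Put $g_k^i=\ell(\xi_{k-1},\xi_k^i)\,\ell(\xi_k^i,\xi_{k+1})$ for $i\in\{0,1\}$, and call $R_k=g_k^1(g_k^0)^{-1}$ the \emph{ring} at $k$. The rings are independent and identically distributed. In the group ring,
\[
g_k^{x_k}=g_k^0+x_k(R_k-1)g_k^0.
\]
Substitute this into \eqref{word}. In a product containing $2m$ factors $R_k-1$, all other group elements can be deleted modulo $\aug^{2m+1}$. By Lemma \ref{lem:poly}, if $v$ has order at most $m$, then $v(K_n^x)$ is a multilinear polynomial in $x$ of degree at most $2m$. Its part of degree $2m$ is
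\begin{equation}\label{lead}
\sum_{k_1<\cdots<k_{2m}}x_{k_1}\cdots x_{k_{2m}}\sum_Dw(D)\prod_{(i,j)\in D}\beta(R_{k_i},R_{k_j}).
\end{equation}
The rest of the knot affects only terms of lower degree.

Call $R_k$ and $R_l$ \emph{linked} if $\beta(R_k,R_l)\neq0$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:rings}
Being linked is a symmetric relation. There are $c_1,C_1>0$ such that, for small $\delta$ and distinct mobile $k,l$,
\[
\pk{R_k,R_l\text{ linked}}\geqslant c_1\delta,\qquad\pk{R_k,R_l\text{ linked}\mid R_k}\leqslant C_1\delta\quad\text{a.s.}
\]
\end{lem}

Let $D$ be a diagram whose chords are numbered $1,\ldots,m$, and let $\alpha\in\mathbb Z_{\geqslant0}^m$. We write $D^\alpha$ for the diagram in which chord $i$ is replaced by a \emph{bundle} of $\alpha_i$ adjacent nested chords.

\begin{lem}\label{lem:alg}
Let $M\leqslant\dim\mathcal P_m$ and $L=8m^2$. There are $w_1,\ldots,w_M\in\mathcal P_m$ and diagrams $D_1,\ldots,D_M$, each with $m$ numbered chords, with the following property. For $J\subset\sprod M$, form $\Delta_J$ by placing the blocks $D_j^{(L,\ldots,L)}$, $j\in J$, side by side. Attach two variables $x_e,x_e'$ and a real number $c_e\neq0$ to every chord $e$ of $\Delta_J$. For $j\in J$ let $f_j$ be a multilinear polynomial of degree at most $2m$ whose part of degree $2m$ is
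\begin{equation}\label{form}
\sum_{H\subset\Delta_J,\ |H|=m}w_j(H)\prod_{e\in H}c_ex_ex_e'.
\end{equation}
If the variables are independent uniform bits, then $\pk{f_j=0\text{ for all }j\in J}\leqslant2^{-|J|}$.
\end{lem}

\noindent{\it -- Selecting the switches.}
For a small constant $\kappa>0$ set
\[
m=\lceil\log^2n\rceil,\qquad M=\lfloor\kappa n^{2/3}/m^4\rfloor,\qquad N=MmL,\qquad1/\delta=\lceil8C_1^2N/c_1\rceil.
\]
By \eqref{dasbach}, Lemma \ref{lem:alg} applies. The diagram $\Delta_{\sprod M}$ has $N$ chords. Form $2N$ consecutive groups of $p\geqslant cn/N$ mobile indices each, one group for each endpoint. Go through the chords block by block. For each chord, expose the rings of its two groups. Call a pair of rings, one from each group, \emph{suitable} if the two are linked to each other and to no previously selected ring. If there is a suitable pair, select one.

Let $\theta$ be the conditional probability, given the earlier steps, that a given pair is suitable. At most $2N$ rings have been selected, so Lemma \ref{lem:rings} gives
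\[
\theta\geqslant c_1\delta-2\,(2NC_1\delta)\,C_1\delta\geqslant c_1\delta/2.
\]
The number of suitable pairs has conditional mean $p^2\theta$ and conditional variance at most $p^2\theta+2p^3\theta C_1\delta$. By Chebyshev's inequality, it is zero with probability at most
\[
\frac{C}{p^2\delta}+\frac Cp\leqslant C\,\frac{N^3}{n^2}+C\,\frac Nn\leqslant\frac{C\kappa^3}{m^3}+Cn^{-1/3}\leqslant\frac1{2mL},
\]
for small $\kappa$ and large $n$. Let $J$ be the set of blocks in which all $mL$ chords succeed. Given the earlier blocks, each block belongs to $J$ with probability at least $1/2$. Hence $\E\,2^{-|J|}\leqslant(3/4)^M$.

\medskip

\noindent{\it -- Conclusion.}
Condition on all the $\xi$-variables, and on the bits of all rings except those selected in the blocks of $J$. Among the rings that remain, the linked pairs are exactly the chords of $\Delta_J$. For $j\in J$ let $v_j$ be an invariant of order $m$ with weight system $w_j$. By \eqref{lead}, the polynomial $f_j=v_j(K_n^x)-v_j(K)$ has a leading part of the form \eqref{form}. If $K_n^x=K$, then all $f_j$ vanish. Lemma \ref{lem:alg} therefore gives
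\[
\pk{K_n=K}\leqslant\E\,2^{-|J|}+e^{-cn}\leqslant(3/4)^M+e^{-cn},
\]
which is the claimed bound. \hfill$\Box$

\appendix

\section{Auxiliary proofs}\label{s:app}

\noindent{\it Proof of Lemma \ref{lem:poly}.}
Following \cite{BN2}, a \emph{bracelet} $B$ is an oriented closed curve with $r$ disjoint subarcs $\gamma_j^0$, each having an alternative $\gamma_j^1$ with the same endpoints. We require the union to be embedded apart from $k$ transverse double points. Let $O_j$ be the circle formed by $\gamma_j^1$ and the reverse of $\gamma_j^0$, and call it \emph{free} if it carries no double point. For $x\in\{0,1\}^r$ let $B_x$ be the curve that uses the arcs $\gamma_j^{x_j}$. Put
\[
F(B)=\sum_x(-1)^{r-|x|}\,v(B_x),
\]
summed over those $x$ for which $B_x$ retains all $k$ double points. Then $F(B)=0$ if $k>m$. Changing a crossing from positive to negative decreases $F$ by $F(B')$, where $B'$ has a new double point at that crossing.

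Suppose that $O_j$ is free. Move $\gamma_j^1$, by a generic homotopy with fixed endpoints, to a parallel copy of $\gamma_j^0$. At the end $F$ vanishes, because its terms cancel in pairs. So $F(B)$ is a signed sum of terms $F(B')$, one for each passage of $\gamma_j^1$ through a strand. Each $B'$ has $k+1$ double points. It has two fewer free circles than $B$ if the strand belongs to another free circle, and one fewer otherwise. Downward induction on $k$ gives
\begin{equation}\label{free}
F(B)=0\quad\text{if $B$ has more than $2(m-k)$ free circles.}
\end{equation}

Now let $r=2m$, and suppose that the double points join $2k$ distinct circles in $k$ pairs. Let $\sigma(B)=(-1)^{\iota}$, where $\iota$ is the number of these circles whose double point lies on the arc $\gamma^0$. We claim that
\begin{equation}\label{brace}
F(B)=\sigma(B)\sum_Dw(D)\prod\lk(O_i,O_j).
\end{equation}
Here $D$ runs over the pairings that extend the given $k$ pairs, and the product is over the other pairs of $D$.

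For $k=m$ only one $x$ contributes, and \eqref{brace} is the definition of $w$. For $k<m$, apply the homotopy to a free circle $O_j$. By \eqref{free}, only passages through other free circles $O_i$ contribute. A change from positive to negative lowers $\lk(O_i,O_j)$ by $1$ if it occurs on $\gamma_i^1$, and raises it by $1$ if it occurs on $\gamma_i^0$. In both cases the decrease equals $\sigma(B')/\sigma(B)$. The final linking number is zero, and the other circles do not move. By downward induction, the passages through $O_i$ thus contribute exactly the terms of \eqref{brace} that pair $i$ with $j$. This proves the claim.

Finally, take $g_1,\ldots,g_r\in\pi$ and disjoint closed subintervals of $(0,\eta_0)$, in increasing order. During the $j$-th interval let the walk either follow $g_j$ or stay at $o$, and let it stay at $o$ at all other times. After a small perturbation, this gives a bracelet without double points, for which
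\[
F(B)=V\bigl((g_1-1)\cdots(g_r-1)\bigr),\qquad\lk(O_i,O_j)=\beta(g_i,g_j)\quad(i<j).
\]
These products span $\aug^r$, so the lemma follows from \eqref{free} and \eqref{brace}. \hfill$\Box$

\medskip

\noindent{\it Proof of Proposition \ref{prop:nondeg}.}
We first show that the bilinear form on $L^2(E^2)$ with kernel $\lambda_t$ has infinite rank. For a triple $Z=(z_1,z_2,z_3)\in E^3$ put $y_i=(z_i,z_{i+1})$, with indices modulo $3$. The correction terms in $\Theta$ telescope. So for two independent triples, almost surely
\[
\sum_{i,j}\lambda_t(y_i,y_j')=\sum_{i,j}\beta_t(y_i,y_j')=:\Lambda(Z,Z'),
\]
and $\Lambda(Z,Z')$ is the linking number of the closed curves that the two triples define at time $t$.

Suppose that $\lambda_t$ has rank less than $d$. Then the matrix $(\Lambda(Z_i,Z_j'))_{i,j\leqslant d}$, formed from independent triples, is almost surely singular. Choose $d$ disjoint regions: intervals of heights in (P), squares along the diagonal of the grid in (G), and balls in $\Omega$ in (U). With positive probability, for every $i$ the triples $Z_i$ and $Z_i'$ lie in the $i$-th region and have linking number $\pm1$. To see this, use interlacing pairs of heights, interlacing rectangles, or linked triangles, and keep any remaining loops thin. Curves in different regions have linking number zero. The matrix is then non-singular, a contradiction.

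Now choose $D_0$ with $w(D_0)\neq0$. A form of infinite rank does not vanish on any subspace of finite codimension. So, chord by chord, we can choose $\phi_1,\ldots,\phi_{2m}\in L^2(E^2)$ such that $\langle\lambda_t,\phi_i\otimes\phi_j\rangle$ equals $1$ for $(i,j)\in D_0$, and $0$ when $i$ and $j$ lie on different chords of $D_0$. The inner product of $\sum_Dw(D)\prod\lambda_t(y_i,y_j)$ with $\phi_1\otimes\cdots\otimes\phi_{2m}$ is then $w(D_0)\neq0$. The kernel in \eqref{top} is therefore non-zero. Since $I_{2m}$ is an isometry on kernels supported on $\{u_1<\cdots<u_{2m}\}$, the claim follows. \hfill$\Box$

\medskip

\noindent{\it Proof of Lemma \ref{lem:rings}.}
Only the homology class of a ring matters. In (P), $R_k$ is the quadrilateral through $\pm o$ and the points of heights $a_k^0,a_k^1$ on the axis. Two rings are linked exactly when their pairs of heights interlace. This requires a common cell and has probability $\delta/3$. In (G), $R_k$ is the grid rectangle with coordinates $a_k,a_{k+1}$ and $b_k^0,b_k^1$. Two rectangles are linked exactly when both pairs of coordinates interlace. This again requires a common cell and has probability $\delta/9$.

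In (U), $R_k$ is the quadrilateral $\xi_{k-1},\xi_k^1,\xi_{k+1},\xi_k^0$, and $\beta$ is the ordinary linking number. The quadrilateral bounds two triangles within distance $\sqrt3\delta$ of the path $\xi_{k-1},\xi_k^0,\xi_{k+1}$. If the rings are linked, then an edge of the path at $l$ comes within $4\delta$ of the line through an edge of the path at $k$. Project along that line, so that it becomes the origin of a plane. The endpoints of the edge at $l$ become independent points with uniformly bounded density and support. If the first is at distance $\varrho>8\delta$ from the origin, then the second must lie in a wedge of angle $O(\delta/\varrho)$. Since $\E\varrho^{-1}\leqslant C$ and $\pk{\varrho\leqslant8\delta}\leqslant C\delta^2$, the upper bound follows.

For the lower bound, translate and rescale so that $\Omega$ contains the ball of radius $3$ about the origin. With probability at least $c$ the following conditions hold, where ``near'' means within $1/100$:
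\begin{itemize}
\item[$\circ$] the cell of $\xi_k$ is near $(1,0,0)$, and $\xi_{k+1}$ is near $(2,0,0)$;
\item[$\circ$] $\xi_{l-1}$, the cell of $\xi_l$, and $\xi_{l+1}$ are near $(0,-1,0)$, $(0,1,0)$ and $(0,2,0)$;
\item[$\circ$] the horizontal projection of $\xi_{k-1}$ is near $(-1,0)$, and its height $\zeta$ lies in $[-1,1]$.
\end{itemize}
Seen from above, the rings then cross exactly four times, where $[\xi_{k-1},\xi_k^i]$ meets $[\xi_{l-1},\xi_l^j]$ for $i,j\in\{0,1\}$. At this crossing $R_k$ is on top exactly when $\zeta$ exceeds a threshold $\tau_{ij}\in[-1/2,1/2]$ that does not depend on $\zeta$.

Given the cells and the horizontal coordinates, $\tau_{ij}$ is affine in the heights of $\xi_k^i$ and $\xi_l^j$, with slopes of modulus at least $1/2$. It does not involve $\xi_k^{1-i}$ or $\xi_l^{1-j}$. The heights of these four points are independent and uniform on intervals of length of order $\delta$. So, with probability at least $1/2$, the four thresholds are pairwise at least $c\delta$ apart. If $\zeta$ lies between the two smallest, then $R_k$ passes over $R_l$ exactly once, and the linking number is $\pm1$. This has probability at least $c\delta$. \hfill$\Box$

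\medskip

\noindent{\it Proof of Lemma \ref{lem:alg}.}
We bound the number of common zeros by the dimension of a graded algebra. This is a standard Hilbert function argument; compare \cite{Smo}. We then estimate that dimension with the raising operator of the Boolean lattice, as in algebraic proofs of Sperner-type theorems \cite{Sta}.

\medskip

\noindent{\it -- Choice of the diagrams.}
Order the vectors $\alpha\in\mathbb Z_{\geqslant0}^m$ with sum $m$ lexicographically. Let $U_\alpha$ consist of those $w\in\mathcal P_m$ with $w(D^{\alpha'})=0$ for all numbered $D$ and all $\alpha'>\alpha$. Define $U_\alpha'$ in the same way with $\alpha'\geqslant\alpha$. These spaces filter $\mathcal P_m$ down to $\{0\}$, because $D^{(1,\ldots,1)}=D$.

The functionals $w\mapsto w(D^\alpha)$ span the dual of $U_\alpha/U'_\alpha$. Choose a basis among them, and lift the dual basis to $U_\alpha$. Doing this for all $\alpha$ yields $\dim\mathcal P_m$ triples $(w_j,D_j,\alpha_j)$, of which we keep $M$. They satisfy
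\begin{equation}\label{dual}
w_j(D^\alpha)=0\ \text{ for all $D$ if }\alpha>\alpha_j,\qquad w_j(D_l^{\alpha_j})=\mathbb I\{j=l\}\ \text{ if }\alpha_l=\alpha_j.
\end{equation}

Introduce variables $y_l=(y_{l,1},\ldots,y_{l,m})$ for $l\in J$, and put
\[
F_j(y)=\sum_{l\in J}\ \sum_{|\alpha|=m}w_j(D_l^\alpha)\,\frac{y_l^\alpha}{\alpha!}.
\]
Order the monomials $\prod_ly_l^{\gamma_l}$ first by $\sum_l\gamma_l$, lexicographically, then by $\sum_l\langle\alpha_l,\gamma_l\rangle/\|\alpha_l\|_2$, and then by any fixed monomial order. This is a monomial order. By \eqref{dual}, the monomials of $F_j$ that are maximal for the first criterion are $y_j^{\alpha_j}$ and possibly some $y_l^{\alpha_j}$ with $\alpha_l\neq\alpha_j$. Distinct vectors with sum $m$ are not proportional, so in the latter case $\langle\alpha_l,\alpha_j\rangle/\|\alpha_l\|_2<\|\alpha_j\|_2$. Hence
\begin{equation}\label{lm}
\text{the leading monomial of $F_j$ is }y_j^{\alpha_j}.
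\end{equation}

\noindent{\it -- Counting the zeros.}
Let $\mathcal A$ be the polynomial algebra in the variables $x_e,x_e'$ modulo their squares. Its dimension is the number of points of the cube. Let $y_{l,i}$ act on $\mathcal A$ as multiplication by $\sum_ec_ex_ex'_e$, where $e$ runs over the $i$-th bundle of block $l$. Since $w_j$ is primitive, only sets $H$ within a single block contribute to \eqref{form}. Therefore \eqref{form} equals $F_j(y)$ in $\mathcal A$.

Let $\mathcal Z$ be the set of common zeros of the $f_j$ in the cube. Choose monomials that form a basis of the graded algebra $\mathcal A/(F_j:j\in J)$. Any monomial is a combination of these and of multiples of the forms \eqref{form} and of the squares of variables, all of the same degree. On $\mathcal Z$, each such form or square agrees with a polynomial of lower degree. By induction on the degree, the chosen monomials span all functions on $\mathcal Z$. Thus
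\begin{equation}\label{foot}
|\mathcal Z|\leqslant\dim\mathcal A/(F_j:j\in J).
\end{equation}

\noindent{\it -- The dimension of the quotient.}
The algebra $\mathcal A$ is a tensor product with one factor $\mathcal B$, of dimension $4^L$, for each bundle. The corresponding operator $y$ is nilpotent on $\mathcal B$. Rescaling variables, we may take all $c_e=1$ to find its Jordan type.

For a single chord, multiplication by $x_ex'_e$ maps $1$ to $x_ex_e'$ and annihilates the other three monomials. So $\mathcal B$ is a direct sum, over the subsets $S$ of the bundle, of $2^{L-|S|}$ copies of the Boolean lattice on $S$ with its raising operator. That operator has full rank between consecutive levels \cite{Got}. It therefore has $\binom{|S|}{\lfloor|S|/2\rfloor}\leqslant2^{|S|}(|S|+1)^{-1/2}$ Jordan blocks. Write the number of Jordan blocks in $\mathcal B$ as $\vartheta4^L$. With $S$ a uniformly random subset, Jensen's inequality gives
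\[
\vartheta\leqslant\E(|S|+1)^{-1/2}\leqslant\Bigl(\frac2{L+1}\Bigr)^{1/2}\leqslant\frac1{2m}.
\]

Choose a Jordan basis in every factor. Then $\mathcal A$ is a direct sum of modules of the form $\R[y]/(y_{l,i}^{\,n_{l,i}}:l,i)$, and the product basis consists of the non-zero monomials in these modules. By \eqref{lm}, the quotient in \eqref{foot} is spanned by the basis monomials divisible by none of the $y_j^{\alpha_j}$.

In a uniformly random element of the product basis, the exponents of the $y_{l,i}$ are independent. Each is smaller than $k$ with probability at most $k\vartheta$. So the element fails to be divisible by $y_j^{\alpha_j}$ with probability at most $m\vartheta\leqslant1/2$, independently over $j\in J$. Together with \eqref{foot}, this gives $|\mathcal Z|\leqslant2^{-|J|}\dim\mathcal A$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh and F. Yhee, \emph{Knot projections with a single multi-crossing}, J. Knot Theory Ramifications \textbf{24} (2015).

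\bibitem{Ars} J. Arsuaga, T. Blackstone, Y. Diao, K. Hinson, E. Karadayi and M. Saito, \emph{Sampling large random knots in a confined space}, J. Phys. A \textbf{40} (2007).

\bibitem{BN1} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995).

\bibitem{BN2} D. Bar-Natan, \emph{Bracelets and the Goussarov filtration of the space of knots}, Geom. Topol. Monogr. \textbf{4} (2002).

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Das} O. T. Dasbach, \emph{On the combinatorial structure of primitive Vassiliev invariants III: a lower bound}, Commun. Contemp. Math. \textbf{2} (2000).

\bibitem{Del} M. Delbr\"uck, \emph{Knotting problems in biology}, Proc. Sympos. Appl. Math. \textbf{14} (1962).

\bibitem{Diao} Y. Diao, \emph{The knotting of equilateral polygons in $\R^3$}, J. Knot Theory Ramifications \textbf{4} (1995).

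\bibitem{DPS} Y. Diao, N. Pippenger and D. W. Sumners, \emph{On random knots}, J. Knot Theory Ramifications \textbf{3} (1994).

\bibitem{DM} E. B. Dynkin and A. Mandelbaum, \emph{Symmetric statistics, Poisson point processes, and multiple Wiener integrals}, Ann. Statist. \textbf{11} (1983).

\bibitem{EZ} C. Even-Zohar, \emph{Models of random knots}, J. Appl. Comput. Topol. \textbf{1} (2017).

\bibitem{EHLN1} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, \emph{Invariants of random knots and links}, Discrete Comput. Geom. \textbf{56} (2016).

\bibitem{EHLN2} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, \emph{The distribution of knots in the Petaluma model}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem{FW} H. L. Frisch and E. Wasserman, \emph{Chemical topology}, J. Amer. Chem. Soc. \textbf{83} (1961).

\bibitem{Got} D. H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966).

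\bibitem{Gou} M. N. Goussarov, \emph{Interdependent modifications of links and invariants of finite degree}, Topology \textbf{37} (1998).

\bibitem{HKM} R. S. Hazra, N. Kriukov and M. Mandjes, \emph{Functional central limit theorem for the simultaneous subgraph count of dynamic Erd\H{o}s--R\'enyi random graphs}, arXiv:2502.01259 (2025).

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Mil} K. C. Millett, \emph{Monte Carlo explorations of polygonal knot spaces}, in: Knots in Hellas '98, World Scientific, 2000.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Poly, \emph{Absol
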